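\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\GSpin}{\mathrm{GSpin}}
\newcommand{\form}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}[lemma]{Claim}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title[]{Small representations, isotropic vectors and the vanishing of Whittaker functionals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\theta$ and $\theta'$ be exceptional representations of the double cover of $\GSpin_{2n+1}$ over a non-Archimedean local field. Kaplan proved that $\theta\otimes\theta'$ has no nonzero Whittaker functional. We give a short proof, by induction along an isotropic flag. Each step uses only the characters of an abelian group. The one property of $\theta$ and $\theta'$ that we need is the basic vanishing theorem of Bump, Friedberg and Ginzburg, and the proof applies to any two smooth representations with this property.
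\end{abstract}
\maketitle

\section{Introduction}\label{section:introduction}
Let $F$ be a non-Archimedean local field whose characteristic is not $2$. For $n\geq1$ put $G_n=\GSpin_{2n+1}(F)$. The double cover $\widetilde{G}_n$ has a family of exceptional representations \cite{Kap17a}, modeled on the small representation of $\SO_{2n+1}$ of Bump, Friedberg and Ginzburg \cite{BFG03}. The tensor product of two of them descends to $G_n$. The purpose of this note is to give a simpler proof of the main result of Kaplan \cite{Kap16} (Theorem~1).

\begin{theorem}\label{theorem:main}
For any exceptional representations $\theta$ and $\theta'$ of $\widetilde{G}_n$, every Whittaker functional on $\theta\otimes\theta'$ is zero.
\end{theorem}

This statement arose in the study of representations of $\GL_n$ distinguished by two exceptional representations of Kazhdan and Patterson \cite{KP84}. Kaplan used it to pass from a unitary supercuspidal distinguished representation $\tau$ to a distinguished Langlands quotient on $G_n$, and to show that $L(s,\tau,\mathrm{Sym}^2)$ has a pole at $s=0$. For later work on this pole see \cite{Kap17b,Yam17,KLL23}.

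Let $U_1$ be the unipotent radical of the stabilizer of an isotropic line. It is abelian, and its characters correspond to vectors in a quadratic space. Call a smooth representation of $\widetilde{G}_n$ \emph{isotropic} if its twisted Jacquet module along $U_1$ vanishes for every vector of nonzero length. Exceptional representations are isotropic by \cite{BFG03,BFG06,Kap17a}; see Theorem~\ref{theorem:BFG} below. This earlier result is also the starting point of \cite{Kap16}, and it is the only fact about exceptional representations used here. We prove the following theorem from first principles.

\begin{theorem}\label{theorem:isotropic}
If $\pi$ and $\pi'$ are isotropic smooth representations of $\widetilde{G}_n$, then every Whittaker functional on $\pi\otimes\pi'$ is zero.
\end{theorem}
Neither irreducibility nor admissibility is assumed.

The proof in \cite{Kap16}, the only one known to us, filters $\theta$ and $\theta'$ according to the orbits of characters of the center $C$ of the Siegel unipotent radical. The twisted Jacquet module of each orbit is then described. This takes the theory of Jacobi groups and the Weil representation, an exchange of roots, and the Jacquet modules of $\theta$ on covers of Levi subgroups. The contributions of the orbits are eliminated using the Geometric Lemma, invariant distributions on $l$-sheaves, and a result of Offen and Sayag \cite{OS08} on Klyachko models.

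We do not need to know the structure of any of these modules. We show directly that a Whittaker functional is invariant under $C$ acting on the first factor alone. Write $C=\bigwedge^2L_n$, where $L_1\subset\ldots\subset L_n$ is the standard isotropic flag, and suppose invariance under $\bigwedge^2L_m$ is known. The Whittaker character determines a vector $z\in L_m^{\perp}/L_m$, and the functional only sees decompositions $z=x+y$ with $x$ and $y$ isotropic. For these,
\begin{align*}
2\form{x}{z}=\form{z}{z}.
\end{align*}
If $m<n$ the right-hand side is zero, and the equation gives invariance under $\bigwedge^2L_{m+1}$. If $m=n$ the equation has no isotropic solution $x$, and the functional vanishes.

The idea of working along $C$ is Kaplan's. The device of extending a character to $U_1$ and examining its length is also taken from \cite{Kap16}, which follows \cite{BFG03,BFG06}. The use of the spectrum of an abelian unipotent subgroup is standard; see Bernstein and Zelevinsky \cite{BZ76}, and Magaard and Savin \cite{MS97} for minimal representations. Our induction takes the place of the disjointness of Whittaker and symplectic models \cite{HR90,OS08}, and was suggested by it. The description of the twisted Jacquet modules and the multiplicity formula of \cite{Kap16} are further results, which we neither use nor reprove.

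Section~\ref{section:preliminaries} fixes notation, and Section~\ref{section:Whittaker} contains the proofs of both theorems. The case of $\SO_{2n+1}$ is recorded in Section~\ref{section:SO}.

\section{Preliminaries}\label{section:preliminaries}

\subsection{General notation}
Fix a nontrivial additive character $\psi$ of $F$. Let $V$ be the $F$-space with basis $e_1,\ldots,e_{2n+1}$, equipped with the symmetric bilinear form for which $\form{e_i}{e_j}$ is $1$ if $i+j=2n+2$ and $0$ otherwise. The length of $x\in V$ is $\form{x}{x}$. Denote by $L_m$ the span of $e_1,\ldots,e_m$, with $L_0=0$. For $m\leq n$ the space $L_m$ is totally isotropic and $L_m^{\perp}=L_{2n+1-m}$. In particular $L_n^{\perp}=L_n\oplus Fe_{n+1}$, where $e_{n+1}$ has length $1$.

\subsection{The group $\GSpin_{2n+1}$}
The group $G_n$ acts on $V$ through its projection to $\SO(V)$, and this projection identifies the unipotent radicals of the parabolic subgroups of the two groups. Let $N_n$ be the group of upper triangular unipotent matrices in $\SO(V)$. Fix an arbitrary generic character of $N_n$. It has the form
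\begin{align*}
\psi_N(g)=\psi\Big(\sum_{i=1}^na_ig_{i,i+1}\Big),\qquad a_1,\ldots,a_n\in F^*.
\end{align*}

For $u\in L_n$ and $w\in u^{\perp}$ we have the classical Eichler transformation
\begin{align}\label{eq:Eichler}
E(u,w)v=v+\form{v}{w}u-\form{v}{u}w-\tfrac12\form{w}{w}\form{v}{u}u,\qquad v\in V.
\end{align}
When $u\ne0$, let $U(u)$ be the unipotent radical of the stabilizer of $Fu$, so that $U_1=U(e_1)$. The map $w\mapsto E(u,w)$ is an isomorphism from the additive group $u^{\perp}/Fu$ onto $U(u)$. Since the form on $u^{\perp}/Fu$ is nondegenerate, the characters of $U(u)$ are
\begin{align*}
\psi_x(E(u,w))=\psi(\form{x}{w}),\qquad x\in u^{\perp}.
\end{align*}

\begin{claim}\label{claim:character}
Let $1\leq m\leq n$, $u=\sum_iu_ie_i\in L_m$ and $w\in L_m^{\perp}$. Then $E(u,w)\in N_n$ and
\begin{align*}
\psi_N(E(u,w))=\psi(a_mu_m\form{e_{m+1}}{w}).
\end{align*}
\end{claim}
\begin{proof}[Proof of Claim~\ref{claim:character}]
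By \eqref{eq:Eichler}, $E(u,w)-1$ maps each term of $V\supset L_m^{\perp}\supset L_m\supset0$ into the next, so $E(u,w)\in N_n$. For $i\leq n$ we have $\form{e_{i+1}}{u}=0$, hence the $(i,i+1)$ entry of $E(u,w)$ is $u_i\form{e_{i+1}}{w}$. The first factor is zero if $i>m$, and the second is zero if $i<m$.
\end{proof}

For $u,w\in L_n$, the operator $E(u,w)-1$ is bilinear and alternating in $(u,w)$. It maps $V$ into $L_n$ and kills $L_n$, so the product of two such operators is zero. Therefore $u\wedge w\mapsto E(u,w)$ extends to a homomorphism from the additive group $\bigwedge^2L_n$ to $N_n$. Let $C_m$ be the image of $\bigwedge^2L_m$. Note that $C_1$ is trivial.

\subsection{The double cover}\label{subsection:cover}
The group $\widetilde{G}_n$ is the preimage of the Levi subgroup $G_n$ in Matsumoto's double cover of $\Spin_{2n+3}(F)$ \cite{Mat69}. It is a central extension of $G_n$ by $\{\pm1\}$, with a continuous splitting over $N_n$.

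Given $0\ne u\in L_n$, choose $g$ in the Siegel Levi subgroup of $G_n$ with $ge_1=u$. Then
\begin{align}\label{eq:conjugation}
gE(e_1,w)g^{-1}=E(u,gw),
\end{align}
so conjugation by $g$ carries the splitting over $U_1$ to a splitting over $U(u)$. If $u\in L_m$, the splittings over $U(u)$ and over $N_n$ agree on the common subgroup $E(u,L_m^{\perp})$. Indeed, their ratio is a homomorphism to $\{\pm1\}$, and $E(u,w)=E(u,w/2)^2$. We use these splittings to regard $N_n$ and $U(u)$ as subgroups of $\widetilde{G}_n$.

\subsection{Representations}
All representations and characters are complex and smooth. If $\rho$ is a representation of a group $A$ and $\chi$ is a character of $A$, the twisted Jacquet module $\rho_{A,\chi}$ is the quotient of $\rho$ by the span of the vectors $\rho(a)v-\chi(a)v$. The \emph{spectrum} of $\rho$ is the set of $\chi$ with $\rho_{A,\chi}\ne0$. The next lemma is well known (cf.\ \cite{BZ76}).

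\begin{lemma}\label{lemma:spectrum}
Let $\rho$ be a representation of the additive group $A$ of a finite-dimensional $F$-space.
\begin{enumerate}
\item If the spectrum of $\rho$ is empty, then $\rho=0$.
\item If $a\in A$ and $\chi(a)=1$ for all $\chi$ in the spectrum of $\rho$, then $\rho(a)=1$.
\end{enumerate}
\end{lemma}
\begin{proof}[Proof of Lemma~\ref{lemma:spectrum}]
We show that any $v\ne0$ has a nonzero image in some $\rho_{A,\chi}$. This gives (1), and (2) follows by considering the vectors $\rho(a)v-v$.

Exhaust $A$ by compact open subgroups $A_0\subset A_1\subset\ldots$, where $A_0$ fixes $v$. For a character $\chi_k$ of $A_k$, let $P_{\chi_k}$ be the average of $\chi_k^{-1}(a)\rho(a)$ over $A_k$. It is the sum of the operators $P_{\chi_{k+1}}$ over the finitely many extensions $\chi_{k+1}$ of $\chi_k$ to $A_{k+1}$. Starting with $\chi_0=1$, we can thus choose successive extensions with $P_{\chi_k}v\ne0$ for all $k$. They define a character $\chi$ of $A$. A finite sum of vectors $\rho(a)v'-\chi(a)v'$ is killed by $P_{\chi_k}$ for large $k$, so $v$ is not such a sum.
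\end{proof}

\subsection{Exceptional or small representations}
An exceptional representation of $\widetilde{G}_n$ is the irreducible quotient of the genuine principal series attached to an exceptional character, as defined in \cite{Kap17a}. We only need the fact that it is isotropic. This is due to Bump, Friedberg and Ginzburg for $\SO_{2n+1}$ (\cite{BFG03} Theorem~2.6, \cite{BFG06} Proposition~3), and was carried over to $G_n$ in \cite{Kap17a} (Lemma~2.25).

\begin{theorem}\label{theorem:BFG}
Let $\theta$ be an exceptional representation of $\widetilde{G}_n$. Then $\theta_{U_1,\psi_x}=0$ for every $x\in e_1^{\perp}$ with $\form{x}{x}\ne0$.
\end{theorem}

\begin{remark}
We quote this result in the same generality as the preliminaries of \cite{Kap16} do. The exposition in \cite{Kap17a} is written in characteristic $0$, and the fact about $\GL_n$ that it requires over dyadic fields is proved in \cite{Kap17b}. The proof of Theorem~\ref{theorem:isotropic} does not depend on Theorem~\ref{theorem:BFG}, and is valid in every characteristic other than $2$.
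\end{remark}

By \eqref{eq:conjugation}, any isotropic representation $\pi$ satisfies
\begin{align}\label{eq:isotropic}
\pi_{U(u),\psi_x}\ne0\quad\Longrightarrow\quad\form{x}{x}=0\qquad(0\ne u\in L_n,\ x\in u^{\perp}).
\end{align}

\section{Whittaker functionals on the tensor product}\label{section:Whittaker}
In view of Theorem~\ref{theorem:BFG}, Theorem~\ref{theorem:main} is a special case of Theorem~\ref{theorem:isotropic}.

\begin{proof}[Proof of Theorem~\ref{theorem:isotropic}]
Regard $\Pi=\pi\otimes\pi'$ as a representation of $\widetilde{G}_n\times\widetilde{G}_n$. Let $\lambda$ be a Whittaker functional, that is, a linear form on $\Pi$ with
\begin{align*}
\lambda\circ\Pi(g,g)=\psi_N(g)\lambda,\qquad\forall g\in N_n.
\end{align*}
Since $C_1$ is trivial, applying the following claim with $m=1,\ldots,n$ gives $\lambda=0$.

\begin{claim}\label{claim:step}
Let $1\leq m\leq n$ and assume that $\lambda$ is invariant under $C_m\times1$. If $m<n$, then $\lambda$ is invariant under $C_{m+1}\times1$. If $m=n$, then $\lambda=0$.
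\end{claim}

\noindent\emph{Proof of Claim~\ref{claim:step}.}
Put $z=a_me_{m+1}\in L_m^{\perp}$ and take any $u\in e_m+L_{m-1}$. Restrict $\Pi$ to the abelian group $A=U(u)\times U(u)$. Let $\rho$ be the largest quotient of this restriction on which
\begin{align}
\rho(E(u,l),1)&=1,&&\forall l\in L_m,\label{eq:first}\\
\rho(E(u,w),E(u,w))&=\psi(\form{z}{w}),&&\forall w\in L_m^{\perp}.\label{eq:diagonal}
\end{align}
By the assumption and Claim~\ref{claim:character}, $\lambda$ factors through $\rho$.

Suppose $\psi_x\otimes\psi_y$ belongs to the spectrum of $\rho$, where $x,y\in u^{\perp}$. The nonzero space $\rho_{A,\psi_x\otimes\psi_y}$ is a quotient of $\pi_{U(u),\psi_x}\otimes\pi'_{U(u),\psi_y}$, so \eqref{eq:isotropic} gives
\begin{align*}
\form{x}{x}=\form{y}{y}=0.
\end{align*}
On this space, \eqref{eq:first} and \eqref{eq:diagonal} say that $\psi(\form{x}{l})=1$ for all $l\in L_m$, and $\psi(\form{x+y-z}{w})=1$ for all $w\in L_m^{\perp}$. Hence
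\begin{align*}
x\in L_m^{\perp},\qquad y\in z-x+L_m.
\end{align*}
Adding an element of $L_m$ does not change the length of $z-x\in L_m^{\perp}$. Therefore
\begin{align}\label{eq:key}
0=\form{y}{y}=\form{z-x}{z-x}=\form{z}{z}-2\form{x}{z}.
\end{align}

Assume $m<n$. Then $\form{z}{z}=0$, and \eqref{eq:key} shows that $\form{x}{e_{m+1}}=0$ throughout the spectrum of $\rho$. By Lemma~\ref{lemma:spectrum}~(2), for each $t\in F$ the element $(E(u,te_{m+1}),1)$ acts trivially on $\rho$, and so fixes $\lambda$. Now let $u$ vary. The set $e_m+L_{m-1}$ spans $L_m$, so $\bigwedge^2L_m$ and the elements $tu\wedge e_{m+1}$ generate the additive group $\bigwedge^2L_{m+1}$. Thus $\lambda$ is invariant under $C_{m+1}\times1$.

Assume $m=n$. The vector $x\in L_n\oplus Fe_{n+1}$ has length zero, so it lies in $L_n$ and $\form{x}{z}=0$. But $\form{z}{z}=a_n^2\ne0$, contradicting \eqref{eq:key}. The spectrum of $\rho$ is therefore empty. By Lemma~\ref{lemma:spectrum}~(1), $\rho=0$, and hence $\lambda=0$. This proves the claim and the theorem.
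\end{proof}

\section{The small representation of $\SO_{2n+1}$}\label{section:SO}
Suppose $-1$ is a square in $F$. The cover of $\SO_{2n+1}(F)$ in \cite{BFG03} is a central extension by the group of fourth roots of unity, and it splits over $N_n$. The cover entered our proof only through Section~\ref{subsection:cover}, which still applies because $E(u,w)=E(u,w/4)^4$. Hence Theorem~\ref{theorem:isotropic} holds for this cover as well. The small representations are isotropic (\cite{BFG03} Theorem~2.6, \cite{BFG06} Proposition~3), so we also obtain the version of Theorem~\ref{theorem:main} for $\SO_{2n+1}$ stated in \cite{Kap16} (Section~5).

\end{document}
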